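\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ps}{\mathbb P^\star}
\newcommand{\G}{\mathbb G^N}
\newcommand{\TT}{\mathbb T}
\newcommand{\F}{\bar{\mathfrak I}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\cY}{\mathcal Y^N}
\newcommand{\cM}{\mathcal M^N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bC}{\mathbf C}
\newcommand{\1}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
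\allowdisplaybreaks

\begin{document}

\title[Partially observed epidemics with varying infectivity]{Conditional central limit theorems and exact likelihood inference for partially observed epidemics with varying infectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a stochastic epidemic with varying infectivity, started by one infective among $N$ susceptibles, of which only the reporting times of some of the cases are observed. The reporting delay of an individual may depend on its infectivity function, and the observation may stop while the outbreak is in progress. We prove a functional central limit theorem conditionally on these data. In a major outbreak, the fluctuations split into a part which is asymptotically a function of the data and a Gaussian part which is asymptotically independent of them. We deduce that the exact likelihood is locally asymptotically normal, and we identify the Fisher information. Under an identifiability condition, the global maximum likelihood estimator is $\sqrt N$--consistent, asymptotically normal and efficient, and the posterior distribution satisfies the Bernstein--von Mises theorem. All the assumptions are verified for the Markovian SIR model observed through its removal times.
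\end{abstract}

\maketitle

\section{Introduction}

In almost every outbreak, the times of infection go unrecorded. What is available is a list of dates of symptom onset, testing or removal, which follow the infections with a random delay and miss part of the cases. A flexible description of the underlying epidemic is the model with varying infectivity of Forien, Pang and Pardoux \cite{FPP}, whose functional law of large numbers (FLLN) gives the equations of Kermack and McKendrick. Pang and Pardoux \cite{PP} proved the associated functional central limit theorem (FCLT) when a positive fraction of the population is initially infected. One would like to use such a theorem to attach error bars to parameter estimates and forecasts, but weak convergence does not suffice for that purpose. It is not inherited by conditional laws or likelihood ratios (see \cite{Goggin}). In particular the exact reporting times, whose number is of order $N$, might carry information which disappears in the limit.

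In this paper, we determine the asymptotic behavior of the epidemic given the reporting times, and of the exact likelihood of these times. The epidemic starts from a single case, at a date which need not be known. We identify a subspace $\cV$ of directions of the driving noise with the following property. In a major outbreak, the component of the noise orthogonal to $\cV$ can be recovered from the data, while the component in $\cV$ is asymptotically independent of the data. It follows that, given the data, the past and future numbers of susceptibles satisfy an FCLT (Theorem \ref{th:cond}), and that the likelihood is locally asymptotically normal (Theorem \ref{th:LAN}). The Fisher information is the squared distance from the complete-data score to $\cV$. We then prove the efficiency of the global maximum likelihood estimator (MLE), Wilks' theorem and the Bernstein--von Mises theorem (Theorem \ref{th:MLE}).

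The main difficulty is the asymptotic independence, since the conditional law of the epidemic is a high-dimensional distribution with no usable formula. We remove one individual from the population, and integrate over all the values of its infection time and infectivity which give the same report. This yields an exact identity, whose first order expansion is the Gaussian integration by parts formula, uniformly over all bounded functions of the data. The identity is in the spirit of the Georgii--Nguyen--Zessin formula \cite{NZ} and of the updates used in data augmentation \cite{OR}. We exploit it by the Stein--Tikhomirov method \cite{Tikh}.

A second difficulty comes from the initial phase. It lasts for a time of order $\log N$, during which the linearized dynamics is unstable, so that errors made early on are amplified. We therefore never compare the epidemic with a fixed deterministic curve at the scale $N^{-1/2}$. Instead we reconstruct the force of infection from the data by a stable Volterra equation. This equation comes from a B\'ezout identity, a device borrowed from control theory \cite{CD}. It also provides the tests which control the likelihood far from the true parameter.

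Likelihood inference from removal times goes back at least to Bailey and Thomas \cite{BT}, and the posterior has been computed by Monte Carlo methods since O'Neill and Roberts \cite{OR}. Large population theory is available when the epidemic is completely observed, or when only its final size is used \cite{Rida,AB,CTA}; see \cite{DLV} for local asymptotic normality of a mean field system of neurons. For partial observations, the literature concerns substitutes for the likelihood. These include martingale estimating equations \cite{BH} and Gaussian or diffusion approximations \cite{FGS,LT,Narci}. Whitehouse, Whiteley and Rimella \cite{WWR} prove the consistency of a Poisson approximate likelihood in discrete time models. Ball and Neal \cite{BN1,BN2} compute the filter and the likelihood for a birth--death approximation, and find that this likelihood can be bimodal. A recent account of the difficulties with removal data is given in \cite{TT}. As far as we know, neither the consistency of the exact MLE nor the best possible variance was known, even for the Markovian SIR model. The general question of whether local asymptotic normality survives a loss of information was studied by Le Cam and Yang \cite{LCY}. We pass from local to global statements by the method of Ibragimov and Has'minskii \cite{IH}.

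The model and the results are presented in Section \ref{sec:model}. Section \ref{sec:proofs} contains the proof of the conditional limit theorem, with a roadmap in Subsection \ref{sec:road}. The statistical results are proved in Section \ref{sec:stat}. In Section \ref{sec:ex} we verify identifiability for two families of models. The classical theorems that we use are recalled in the Appendix.

\subsection{Notation}
For $\varphi$ defined on $\R_+$ and $x$ defined on $\R$, we write $\varphi*x(t)=\int_0^\infty\varphi(a)x(t-a)da$. We set $\|x\|_t=\sup_{s\le t}|x(s)|$ and $\|x\|_\infty=\sup_\R|x|$. The Banach space $\bC_t$ consists of the continuous functions on $(-\infty,t]$ which vanish at $-\infty$. The integral of $f$ with respect to a measure $\pi$ is $\pi[f]$, and $\Rightarrow$ denotes convergence in distribution. The constants $c,C\in(0,\infty)$ do not depend on $N$ and may change from line to line.

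\section{The model and main results}\label{sec:model}

\subsection{Generalized SIR model with varying infectivity and delayed reporting}

Each individual carries a mark $m$ in a standard Borel space. The mark determines, measurably, an infectivity function $\lambda(\cdot,m)\ge0$, an infected period $\eta(m)<\infty$ and a reporting delay $D(m)\in[0,\infty]$. We have $\lambda(a,m)=0$ unless $0<a\le\eta(m)$. The value $D=\infty$ means that the case is never reported. Let
\[
\Lambda(a,m)=\int_{-\infty}^a\lambda(b,m)db,\qquad \nu(m)=\Lambda(\infty,m),\qquad \Gamma(a,m)=\big(1-e^{-(a-D(m))}\big)\1_{a>D(m)}.
\]

The parameter $\theta\in\Theta\subset\R^d$ specifies a contact rate $\beta_\theta>0$ and the law $P_\theta$ of the marks. We use the construction of Sellke \cite{Sellke}. Under $\P_\theta$, the pairs $(Q_j,m_j)$, $0\le j\le N$, are i.i.d.\ with law $\pi_\theta=\mathrm{Exp}(\beta_\theta)\otimes P_\theta$. Individual $0$ is infected at time $\tau_0=0$. Individual $j\ge1$ is infected at time $\tau_j=T^N(Q_j)\in(0,\infty]$, where
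\begin{equation}\label{eq:model}
\F^N(t)=\frac1N\sum_{j=0}^N\lambda(t-\tau_j,m_j),\quad
w^N(t)=\int_{-\infty}^t\F^N(s)ds,\quad T^N(q)=\inf\{t:w^N(t)\ge q\}.
\end{equation}
Here and below, $\lambda(t-\tau,m)$, $\Lambda(t-\tau,m)$ and $\Gamma(t-\tau,m)$ are zero when $\tau=\infty$, even if $t=\infty$. Each susceptible is thus infected at rate $\beta_\theta\F^N(t)$, as in \cite{FPP,PP}. The susceptible fraction is $\bar S^N(t)=N^{-1}\#\{j\ge1:\tau_j>t\}$.

Individual $j$ is reported at time $\tau_j+D(m_j)$, if this is finite. The function
\[
y^N(t)=\frac1N\sum_{j=0}^N\Gamma(t-\tau_j,m_j)
\]
is a smoothed count of the reports made before time $t$. Fix $\kappa>0$ and $t_*\in(0,\infty]$, and set
\[
\sigma^N=\inf\{t:y^N(t)>\kappa\},\qquad \cM=\{\sigma^N<\infty\},\qquad \TT=(-\infty,t_*]\cap\R .
\]
The data are the unlabelled reporting times up to time $\sigma^N+t_*$. The whole outbreak is observed when $t_*=\infty$. We denote by $\cY$ the $\sigma$--field generated either by these times or, if the date of introduction is unknown, by these times counted from the first of them. Everything below holds for both choices. Note that $\cM\in\cY$.

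\begin{assumption}\label{AS1}
The set $\Theta$ is compact and convex, and the true value $\theta_0$ is an interior point.
\begin{itemize}
\item[(i)] The functions $\lambda(\cdot,m)$ are c\`adl\`ag on $(0,\infty)$ and bounded by a constant $\lambda^*$.
\item[(ii)] The laws $P_\theta$ have positive densities $\mathsf p_\theta$ with respect to a common $\sigma$--finite measure. Both $\beta_\theta$ and $\mathsf p_\theta(m)$, for each $m$, are continuously differentiable in $\theta$.
\item[(iii)] For every $p\ge1$, $\sup_\theta P_\theta\big[|\nabla_\theta\log\mathsf p_\theta|^p+\eta^p+D^3\1_{D<\infty}\big]<\infty$.
\end{itemize}
\end{assumption}

Define
\[
\bl_\theta(a)=P_\theta[\lambda(a,\cdot)],\qquad k_\theta(a)=P_\theta[e^{-(a-D)}\1_{D\le a}],\qquad G_\theta(w)=1-e^{-\beta_\theta w}\quad(w\ge0).
\]
We omit the index $\theta$ when $\theta=\theta_0$, and we rescale $\lambda$ so that $\beta_{\theta_0}=1$. Let $R_0=\int_0^\infty\bl(a)da$. If $R_0>1$, let $w_\infty$ be the positive root of $w=R_0G(w)$, and let $\alpha>0$ solve $\int_0^\infty e^{-\alpha a}\bl(a)da=1$.

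\begin{assumption}\label{AS2}
We have $R_0>1$ and $\kappa<P(D<\infty)G(w_\infty)$. Moreover:
\begin{itemize}
\item[(i)] For some $\delta>0$, $P[e^{\delta\eta}]<\infty$ and $e^{-w_\infty}\int_0^\infty e^{\delta a}\bl(a)da>1$.
\item[(ii)] No complex $z$ with $\mathrm{Re}\,z\ge0$ satisfies both $\int_0^\infty e^{-za}\bl(a)da=1$ and $P[e^{-zD}\1_{D<\infty}]=0$.
\end{itemize}
\end{assumption}

These two assumptions are in force throughout the paper, and are discussed in Subsection \ref{sec:ass}. We call $\cM$ the event of a major outbreak, and write $\Ps=\P(\,\cdot\mid\cM)$. The following FLLN is essentially known, see Diekmann \cite{Diek} and Barbour and Reinert \cite{BR}. We give a proof because we need its ingredients.

\begin{theorem}\label{th:LLN}
There is a unique bounded nondecreasing $\bar w\ge0$ such that $\bar w=\bl*G(\bar w)$ on $\R$ and $\bar y:=k*G(\bar w)$ satisfies $\bar y(0)=\kappa$. It increases from $0$ to $w_\infty$ and has a continuous positive derivative $\F$. Let $\bar S=e^{-\bar w}$. Then $\liminf_N\P(\cM)>0$ and, in $\Ps$--probability,
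\[
(w^N,y^N,\bar S^N)(\sigma^N+\cdot)\to(\bar w,\bar y,\bar S)\ \text{ uniformly},\qquad \F^N(\sigma^N+\cdot)\to\F\ \text{ locally uniformly}.
\]
\end{theorem}

\subsection{The conditional FCLT and the exact likelihood}

Let $\cH$ be the space of centered functions in $L^2(\pi)$, with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$. The noise which drives the epidemic is the empirical process
\[
\G(g)=\frac1{\sqrt N}\sum_{j=1}^N\big(g(Q_j,m_j)-\pi[g]\big).
\]
The complete-data score is
\[
\ell(q,m)=(1-q)\nabla_\theta\beta_{\theta_0}+\nabla_\theta\log\mathsf p_{\theta_0}(m).
\]
The limiting infection time is $T(q)=\bar w^{-1}(q)$ for $q<w_\infty$, and $T(q)=\infty$ otherwise. Under $\pi$, it has the distribution function $\bar x=1-\bar S$ and the density $h=\bar S\F$ on $\R$, and an atom $h(\infty):=e^{-w_\infty}$ at infinity.

\begin{definition}\label{def}
Let $n_t(q,m)=\big(\Lambda(t-T(q),m),\Gamma(t-T(q),m)\big)$. For $f\in L^2(\pi)$, let $n(f)=(n_1(f),n_2(f))$ be the function $t\mapsto\pi[fn_t]$. Let $Kf$ be the function of $T$ whose value at $T=t$ is
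\[
\frac{\pi[f\lambda(t-T,m)]}{\F(t)}\1_{t<\infty}-\pi[f\Lambda(t-T,m)].
\]
Set
\[
\cH_0=\{f\in\cH:\ \pi[f\1_{T+D\le t}]=0\text{ for all }t\in\TT\},\qquad \cV=\{f-Kf:\ f\in\cH_0\}.
\]
Let $\Pi$ be the orthogonal projection of $\cH$ onto $\cV^\perp$. The symmetric matrix $J$ is defined by
\begin{equation}\label{eq:J}
u^\top Ju=\|\Pi(u\cdot\ell)\|^2=\min_{f\in\cH_0}\|u\cdot\ell-f+Kf\|^2,\qquad u\in\R^d.
\end{equation}
\end{definition}

We shall see that $K$ is bounded and that $\cV$ is a closed subspace of $\cH$. The interpretation is as follows. To multiply the law of $(T,m)$ by $1+\ep f$, one has to multiply $\pi$ by $1+\ep(f-Kf)$ to first order, the term $Kf$ being supplied by the change in the force of infection. Thus $\cV$ consists of the perturbations which leave the reporting curve unchanged.

\begin{theorem}\label{th:cond}
Under Assumptions \ref{AS1} and \ref{AS2}, the following convergences hold in $\Ps$--probability.
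\begin{itemize}
\item[(i)] For $g\in\cH$, let $\Delta^N(g)=\E[\G(g)\mid\cY]$. Then $\Delta^N(g)-\G(\Pi g)\to0$, and the conditional law of $\G(g)-\Delta^N(g)$ given $\cY$ converges weakly to $\mathcal N(0,\|g-\Pi g\|^2)$.
\item[(ii)] There are $\cY$--measurable processes $\tilde S^N$ such that the conditional law of
\[
\sqrt N\big(\bar S^N(\sigma^N+t)-\tilde S^N(t)\big),\qquad t\in\R,
\]
given $\cY$ converges weakly, on the Skorohod space, to the law of a continuous centered Gaussian process. Its covariance is $\langle g^S_t,g^S_{t'}\rangle$, where $g_t^S\in\cV$ is determined by $\langle g^S_t,f-Kf\rangle=\pi[f\1_{T\le t}]$ for all $f\in\cH_0$.
\end{itemize}
\end{theorem}

Let $L^N(\theta)$ be the density of $\P_\theta$ with respect to $\P$ on $\cY$. This is the exact likelihood of the data, up to a factor which does not depend on $\theta$. It has a version which is continuous in $\theta$, and we always use that version.

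\begin{theorem}\label{th:LAN}
Under Assumptions \ref{AS1} and \ref{AS2}, $\Delta^N(\ell)\Rightarrow\mathcal N(0,J)$ under $\Ps$, and for every $R>0$,
\[
\sup_{|u|\le R}\Big|\log L^N\big(\theta_0+u/\sqrt N\big)-u\cdot\Delta^N(\ell)+\tfrac12u^\top Ju\Big|\to0\quad\text{in $\Ps$--probability}.
\]
Moreover $\P_{\theta_0+u/\sqrt N}(\cM)/\P(\cM)\to1$. Hence the laws of the data given a major outbreak are locally asymptotically normal, with Fisher information $J$.
\end{theorem}

For the global results, we require that the limiting reporting curve identifies the parameter.

\begin{assumption}\label{AS3}
(i) If $\theta\in\Theta$ and a bounded nondecreasing $w\ge0$ satisfy $w=\bl_\theta*G_\theta(w)$ on $\R$ and $k_\theta*G_\theta(w)=\bar y$ on $\TT$, then $\theta=\theta_0$. (ii) The matrix $J$ is invertible.
\end{assumption}

\begin{theorem}\label{th:MLE}
Under Assumptions \ref{AS1}--\ref{AS3}, the following statements hold under $\Ps$.
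\begin{itemize}
\item[(i)] Every measurable maximizer $\hat\theta^N$ of $L^N$ over $\Theta$ satisfies
\[
\sqrt N(\hat\theta^N-\theta_0)=J^{-1}\Delta^N(\ell)+o_P(1)\Rightarrow\mathcal N(0,J^{-1}),\qquad 2\log L^N(\hat\theta^N)\Rightarrow\chi^2_d .
\]
\item[(ii)] Let the prior have a bounded density on $\Theta$, continuous and positive at $\theta_0$. Then the total variation distance between the posterior law of $\sqrt N(\theta-\hat\theta^N)$ and $\mathcal N(0,J^{-1})$ tends to $0$ in probability.
\end{itemize}
\end{theorem}

By Theorem \ref{th:LAN} and Le Cam's third lemma, $\hat\theta^N$ is regular given a major outbreak. It attains the bound $J^{-1}$ of the convolution theorem \cite[Chapter 8]{vdV}, and is therefore efficient.

\subsection{On the assumptions}\label{sec:ass}

No H\"older condition is imposed on $\lambda$, and no independence between $\lambda$ and $D$. Assumption \ref{AS2}(i) says that the end of the epidemic has a Malthusian decay rate. It always holds if $\eta$ is bounded, but it excludes heavy-tailed infected periods. Assumption \ref{AS2}(ii) concerns finitely many values of $z$. It holds whenever the law of $D$ given $D<\infty$ is infinitely divisible, for instance constant or Gamma. Lemma \ref{lem:V} shows that Assumption \ref{AS3}(ii) is the linearization of Assumption \ref{AS3}(i). Our results do not cover data which consist of $o(N)$ reports.

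\begin{example}
Consider an SEIR model with independent Gamma exposed and infectious periods $\eta_1$ and $\eta_2$. Let $\lambda(a)=\varphi((a-\eta_1)/\eta_2)\1_{\eta_1\le a<\eta_1+\eta_2}$, with $\varphi$ continuous and positive on $[0,1]$. Each case is reported, with a probability in $(0,1)$, at infection age $\eta_1+\eta_2$. Assumption \ref{AS1} holds when the contact rate, the reporting probability and the four Gamma parameters range over a compact convex set. Assumption \ref{AS2}(i) holds because $\int e^{\delta a}\bl(a)da\to\infty$ as $\delta$ increases to the smaller Gamma rate. Assumption \ref{AS2}(ii) holds by infinite divisibility.
\end{example}

\section{Proofs for the conditional limit theorem}\label{sec:proofs}

\subsection{Technical preliminaries}

Let $\mathcal F_q$ be generated by $m_0$ and the triples $(j,Q_j,m_j)$ with $j\ge1$ and $Q_j\le q$. The process $T^N(q)$ is left continuous and depends only on the individuals with $Q_j<q$, so it is predictable. For a random function $\varphi(q,m)$, we define $\pi[\varphi]$ and $\G(\varphi)$ pathwise.

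\begin{lemma}\label{lem:pred}
Let $\varphi^N(q,m)$ be predictable and bounded by a constant $b$. Then $\E[\G(\varphi^N)^2]\le9b^2$. If $E^N$ are events such that $\1_{E^N}\pi[(\varphi^N)^2]\to0$ in probability, then $\1_{E^N}\G(\varphi^N)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $V(q)=\#\{j\ge1:Q_j\ge q\}$ and $\hat V(q)=N^{-1/2}(V(q)-Ne^{-q})$, so that $\E[\hat V(q)^2]\le e^{-q}$. The measure $\sum_{j\ge1}\delta_{(Q_j,m_j)}$ has the compensator $V(q)\,dq\,P(dm)$. Hence
\[
\G(\varphi^N)=M_\infty+\iint\varphi^N(q,m)\hat V(q)\,P(dm)\,dq,
\]
where $M$ is a martingale with $\E\langle M\rangle_\infty\le b^2$ and $\langle M\rangle_\infty\le\pi[(\varphi^N)^2]+b^2N^{-1/2}\int|\hat V|$. The double integral has an $L^2$ norm at most $2b$, which gives the first claim. For any $L$, it is also bounded by
\[
\pi[(\varphi^N)^2]^{1/2}\Big(\int_0^Le^q\hat V(q)^2dq\Big)^{1/2}+b\int_L^\infty|\hat V(q)|dq .
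\]
This bound and Lenglart's inequality give the second claim.
\end{proof}

\begin{lemma}\label{lem:profile}
The assertions about $\bar w$ in Theorem \ref{th:LLN} hold. Moreover,
\begin{equation}\label{eq:h}
ce^{\alpha t}\le h(t)\le Ce^{\alpha t}\quad(t\le0),\qquad \pi[\nu(m)\lambda(t-T,m)]\le Ch(t)\quad(t\in\R).
\end{equation}
\end{lemma}

\begin{proof}
Let $H(w)=w-G(w)\in[0,w^2/2]$. The iterates of $w\mapsto\bl*G(w)$ started from $e^{\alpha t}$ decrease, and they stay above $e^{\alpha t}-Ce^{2\alpha t}$ if $C$ is large. Their limit is a nonconstant, bounded, nondecreasing solution of $w=\bl*G(w)$.

Let $w\ge0$ be any such solution. It is continuous, with limits $0$ and $w_\infty$. Fix $\alpha'\in(\alpha/2,\alpha)$. Choose $\ep,L,t_0$ such that $(1-\ep)\int_0^Le^{-\alpha'a}\bl(a)da\ge1$ and $G(w)\ge(1-\ep)w$ on $(-\infty,t_0]$. Consider on $[s,t_0]$ the linear renewal equation with kernel $(1-\ep)\bl\1_{[0,L]}$. The function $w$ is a supersolution. The function $t\mapsto w(s-L)e^{\alpha'(t-s)}$ is a subsolution, and lies below $w$ on $[s-L,s]$. Comparing them at $t_0$ gives $w(t)=O(e^{\alpha't})$. Therefore $\varphi=\sum_{i\ge1}\bl^{*i}*H(w)$ is $O(e^{2\alpha't})$, and $w+\varphi=\bl*(w+\varphi)$. By Theorem \ref{th:app}(c), $w+\varphi$ is a positive multiple of $e^{\alpha t}$. After a translation, two solutions thus differ by $O(e^{2\alpha't})$. Since $|w_1-w_2|\le\bl*|w_1-w_2|$ and $\int e^{-2\alpha'a}\bl(a)da<1$, they coincide.

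Fix one solution $\bar w$, and define $\bar S,\bar x,\F,h$ from it. It is Lipschitz, $\F=\bl*h$ is continuous, and
\[
e^{-w_\infty}\bl*h\le h\le\bl*h .
\]
Choose $\delta_1\in(0,\delta)$ and $b\in(0,1)$ such that $\phi(a)=be^{-w_\infty}e^{\delta_1a}\bl(a)$ is a probability density. Let $h_1(t)=\int_0^\infty e^{-\delta_1a}h(t-a)da$. This function is positive. Integration by parts shows that it is equivalent to a positive multiple of $e^{\alpha t}$ at $-\infty$. Since $\bl(a)+P[\nu\lambda(a,\cdot)]\le Ce^{-\delta_1a}$, both $h(t)$ and $\pi[\nu\lambda(t-T,m)]$ are at most $Ch_1(t)$.

It remains to prove that $h\ge ch_1$. The key renewal theorem, applied to $\phi*\phi$, gives $\sum_{i\ge2}\phi^{*i}\ge c$ on some half-line $[L,\infty)$. Multiply the inequalities $h\ge(e^{-w_\infty}\bl)^{*i}*h$ by $b^i$ and add them. This yields $h(t)\ge ch_1(t-L)$. Finally $h_1(t-L)\ge ch_1(t)$, because $h_1'\le h\le Ch_1$. In particular $h>0$, so that $\bar y$ is strictly increasing and exactly one translate satisfies $\bar y(0)=\kappa$.
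\end{proof}

The linearization at $\bar w$ of the map $w\mapsto(w-\bl*G(w),-k*G(w))$ is
\[
\cD\zeta=\big(\zeta-\bl*(\bar S\zeta),\,-k*(\bar S\zeta)\big).
\]

\begin{lemma}\label{lem:K}
The operator $K$ is bounded from $L^2(\pi)$ to $\cH$, and
\begin{equation}\label{eq:nK}
n(f-Kf)=\cD n_1(f)+(0,n_2(f)).
\end{equation}
\end{lemma}

\begin{proof}
We have $|n_1(f)|\le\|\nu\|\,\|f\|$. By the Cauchy--Schwarz inequality and \eqref{eq:h},
\[
\pi[f\lambda(t-T,m)]^2\le Ch(t)\,\pi[f^2\lambda(t-T,m)/\nu(m)].
\]
Multiply by $h/\F^2$, use $h\le\F$, and integrate in $t$. This shows that $K$ is bounded. As a function of $t\in\R$,
\begin{equation}\label{eq:Kh}
h\,Kf=\big(\bar S\,n_1(f)\big)'.
\end{equation}
Adding the atom at infinity gives $\pi[Kf]=0$. For a function $\varphi$ of $T$, we have $n(\varphi)=(\bl*\Phi,k*\Phi)$ with $\Phi(t)=\int_{-\infty}^t\varphi h$. Together with \eqref{eq:Kh}, this gives \eqref{eq:nK}.
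\end{proof}

\subsection{Representation of $(w^N,y^N)$ and proof roadmap}\label{sec:road}

Let $\Psi_\theta(w)=(\bl_\theta*G_\theta(w),k_\theta*G_\theta(w))$. The image of $\mathrm{Exp}(\beta_\theta)$ under $T^N$ has the distribution function $G_\theta(w^N)$. Therefore
\begin{equation}\label{eq:rep}
\sqrt N\big((w^N,y^N)-\Psi_\theta(w^N)\big)(t)=\G_\theta\big((\Lambda,\Gamma)(t-T^N(q),m)\big)+N^{-1/2}(\Lambda,\Gamma)(t,m_0),
\end{equation}
where $\G_\theta$ is the empirical process centered by $\pi_\theta$. Let $\Xi^N_\theta$ be the supremum over $t$ of the norm of \eqref{eq:rep}.

Let $\mathfrak F$ be the class of all functions $\Lambda(a(q),m)$ and $\Gamma(a(q),m)$, where $a$ is a nonincreasing function with values in $[-\infty,\infty)$.

\begin{lemma}\label{lem:noise}
The class $\mathfrak F$ is $\pi$--Donsker, and $\sup_{N,\theta}\E_\theta[(\Xi^N_\theta)^p]<\infty$ for all $p\ge1$.
\end{lemma}

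\begin{proof}
By Assumption \ref{AS1}(iii), the $L^2(P_\theta)$ norms of $\partial_a\Lambda(a,\cdot)$ and $\partial_a\Gamma(a,\cdot)$ are at most $C(1+a)^{-3/2}$ for $a>0$, uniformly in $\theta$. Let $\varsigma(a)=1-(1+a^+)^{-1/2}$. Then $\Lambda$ and $\Gamma$ are nondecreasing functions of $\varsigma\in[0,1]$, and they are Lipschitz in $\varsigma$ with values in $L^2(P_\theta)$. A bracket of size $\ep$ for the monotone function $\varsigma(a(q))$ thus gives a bracket of size $C\ep$ for the corresponding element of $\mathfrak F$. The envelope $1+\nu$ has uniformly bounded moments. We conclude by Theorem \ref{th:app}(a) and (b).
\end{proof}

By Assumption \ref{AS1} and the theorems of Scheff\'e and Vitali, $\theta\mapsto(1+\eta)\nabla_\theta\mathsf p_\theta$ is continuous in $L^1$, and the Fisher information of $\pi_\theta$ is continuous. So $\theta\mapsto(\bl_\theta,k_\theta)$ is continuously differentiable in $L^1(\R_+)$, and $\nabla_\theta\Psi_\theta(w)$ is continuous in $(\theta,w)$ for the uniform norm. Since $\Psi_\theta(\bar w)(t)=\pi_\theta[n_t]$, we have
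\begin{equation}\label{eq:grad}
u\cdot\nabla_\theta\Psi_{\theta_0}(\bar w)=n(u\cdot\ell).
\end{equation}

\begin{lemma}\label{lem:compact}
Let $\theta_i\to\theta$, and let $w_i\ge0$ be nondecreasing, with $\|(w_i,y_i)-\Psi_{\theta_i}(w_i)\|_\infty\to0$. Along a subsequence, $(w_i,y_i)$ converges pointwise to a solution of $(w,y)=\Psi_\theta(w)$. If $\theta=\theta_0$ and $y_i(0)\to\kappa$, then $(w_i,y_i)\to(\bar w,\bar y)$ uniformly.
\end{lemma}

\begin{proof}
The first claim follows from Helly's theorem and dominated convergence. In the second case the limit is $\bar w$, by Lemma \ref{lem:profile}. Every limit point of $w_i(\infty)$ solves $w=R_0G(w)$, so it is at most $w_\infty$. Since the $w_i$ are monotone and $\bar w$ is continuous, the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LLN}]
Let $t\to\infty$ in \eqref{eq:rep}. Both roots of $w=R_0G(w)$ are simple, so $w^N(\infty)$ is within $O_P(N^{-1/2})$ of $\{0,w_\infty\}$. Also $y^N(\infty)-P(D<\infty)G(w^N(\infty))\to0$. Hence $\cM$ differs from
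\begin{equation}\label{eq:EN}
E^N=\{w^N(\infty)\ge N^{-1/4}\}\in\mathcal F_{N^{-1/4}}
\end{equation}
by an event of vanishing probability.

The first $\ep N$ spacings of the ordered variables $NQ_j$ are at most $e_i/(1-\ep)$, with $e_i$ i.i.d.\ standard exponential. If $(1-\ep)R_0>1$, the random walk with steps $\nu_i-e_i/(1-\ep)$ stays nonnegative with positive probability; here the $\nu_i$ are the total infectivities of the initial case and of the others in the order of their thresholds. On that event at least $\lfloor\ep N\rfloor$ individuals are infected. Thus $\liminf\P(\cM)>0$.

The uniform convergence follows from Lemmas \ref{lem:noise} and \ref{lem:compact} and the Glivenko--Cantelli theorem. It implies that, in $\Ps$--probability,
\begin{equation}\label{eq:TN}
T^N(q)-\sigma^N\to T(q)\quad\text{locally uniformly in }q\in(0,w_\infty),
\end{equation}
and that $\Ps(T^N(q)=\infty)\to1$ for $q>w_\infty$. We include this last fact in \eqref{eq:TN}.

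Fix $t$ and $\ep>0$. Up to $o_P(1)$, and uniformly in $|t'-t|\le\ep$, the value $\F^N(\sigma^N+t')$ lies between the averages over $j$ of the infimum and of the supremum of $\lambda(a,m_j)$ over $|a-t+T(Q_j)|\le2\ep$. These averages converge by the law of large numbers. Both limits tend to $\F(t)$ as $\ep\to0$, because $\lambda(\cdot,m)$ is continuous almost everywhere and $T$ has a density on $\R$. A covering argument gives the locally uniform convergence.
\end{proof}

From now on $o_P(1)$ refers to $\Ps$. Let $e^N=\big((w^N,y^N)-\Psi(w^N)\big)(\sigma^N+\cdot)$.

\begin{lemma}\label{lem:CLT}
Under $\Ps$, $\G(g)\Rightarrow\mathcal N(0,\|g\|^2)$ for $g\in\cH$, and $\sup_t|\sqrt Ne^N(t)-\G(n_t)|=o_P(1)$.
\end{lemma}

\begin{proof}
Let $g_N=(g-\pi[g\mid q>N^{-1/4}])\1_{q>N^{-1/4}}$, which tends to $g$ in $\cH$. Given $\mathcal F_{N^{-1/4}}$, $\G(g_N)$ is a normalized sum of $N(1-o_P(1))$ i.i.d.\ centered variables. Lindeberg's theorem and \eqref{eq:EN} give the first claim.

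The function $\varsigma$ is bounded and Lipschitz. By \eqref{eq:TN}, the $L^2(\pi)$ distance between $n_t$ and $(\Lambda,\Gamma)(\sigma^N+t-T^N(q),m)$ is therefore $o_P(1)$, uniformly in $t$. The second claim follows from \eqref{eq:rep} and the asymptotic equicontinuity of $\G$ on $\mathfrak F$.
\end{proof}

\noindent{\bf Roadmap.}
In Subsection \ref{sec:obs} we construct a residual curve from the data, and show that it recovers $\G(g)$ for every $g\in\cV^\perp$. In Subsection \ref{sec:stein} we show that $\G(g)$ is asymptotically independent of $\cY$ for every $g\in\cV$. These two facts give Theorem \ref{th:cond}.

\subsection{Reconstruction of the component in $\cV^\perp$}\label{sec:obs}

The Laplace transform of $k$ is $P[e^{-zD}\1_{D<\infty}]/(1+z)$. By Assumption \ref{AS2}(ii) and Theorem \ref{th:app}(d), there are real $b_1,b_2\in L^1(\R_+)$ and $b_0\in\R$ such that
\begin{equation}\label{eq:bezout}
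(\delta_0+b_1)*(\delta_0-\bl)+(b_0\delta_0+b_2)*k=\delta_0 .
\end{equation}
For $e=(e_1,e_2)$, let $Be=e_1+b_1*e_1-b_0e_2-b_2*e_2$. Extend $G$ by $G(w)=w$ for $w<0$, and recall that $H(w)=w-G(w)$. By \eqref{eq:bezout},
\begin{equation}\label{eq:B}
B\big((w,y)-\Psi(w)\big)=w+b_1*H(w)-b_0y-b_2*y,\qquad B\cD\zeta=A\zeta:=\zeta+b_1*(\bar x\zeta).
\end{equation}

The operator $A$ is invertible on each $\bC_t$, with $\|A^{-1}\varphi\|_s\le C_t\|\varphi\|_s$ for $s\le t$. Indeed, the Neumann series converges on a half-line where $\bar x\|b_1\|_{L^1}<1$, and beyond it we solve a linear Volterra equation on a bounded interval. We set $\cL=\mathrm{Id}-\cD A^{-1}B$. By \eqref{eq:B}, $\cL\cD=0$.

Call a function admissible if it is bounded, continuous, and zero on a left half-line. For admissible $y$, let $\check w$ be the continuous solution, zero on a left half-line, of the Volterra equation
\[
\check w+b_1*H(\check w)=b_0y+b_2*y .
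\]
It exists and is unique because $H$ is Lipschitz. We define the residual $\rho(y)=(\check w,y)-\Psi(\check w)$. Both $\check w$ and $\rho(y)$ depend causally on $y$. Hence, on $\cM$, the process $\rho^N=\rho(y^N(\sigma^N+\cdot))$ restricted to $\TT$ is $\cY$--measurable.

\begin{lemma}\label{lem:obs}
Fix $t\in\R$. Let $w,y$ be admissible and $e=(w,y)-\Psi(w)$. As $\|(w,y)-(\bar w,\bar y)\|_\infty\to0$,
\[
\|w-\check w-A^{-1}Be\|_t+\|\rho(y)-\cL e\|_t=o(\|e\|_\infty).
\]
\end{lemma}

\begin{proof}
Note that $\|e\|_\infty\to0$. Let $\zeta=w-\check w$. By \eqref{eq:B}, $\zeta+b_1*(H(w)-H(\check w))=Be$. Since $H'$ is Lipschitz and $H'(\bar w)=\bar x$, we get for $s\le t$
\[
\|\zeta-A^{-1}Be\|_s\le C\big(\|w-\bar w\|_\infty+\|\zeta\|_s\big)\|\zeta\|_s .
\]
The function $s\mapsto\|\zeta\|_s$ is continuous and vanishes for $s$ very negative. When $\|e\|_\infty$ and $\|w-\bar w\|_\infty$ are small, the inequality therefore forces $\|\zeta\|_t\le C\|e\|_\infty$. This gives the first estimate. The second follows from it, because
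\[
\rho(y)=e-\big(\zeta-\bl*(G(w)-G(\check w)),\,-k*(G(w)-G(\check w))\big)=e-\cD\zeta+o(\|e\|_\infty).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:V}
For $g\in\cH$, the following are equivalent:
\begin{itemize}
\item[(a)] $g\in\cV$;
\item[(b)] $n(g)=\cD\zeta$ on $\TT$, for some continuous $\zeta$ vanishing at $-\infty$;
\item[(c)] $\cL n(g)=0$ on $\TT$.
\end{itemize}
In particular $\cV$ is closed.
\end{lemma}

\begin{proof}
A function $f\in\cH$ belongs to $\cH_0$ if and only if $n_2(f)=0$ on $\TT$. So (a) implies (b), by \eqref{eq:nK}. The equivalence of (b) and (c) follows from the definition of $\cL$ and from $\cL\cD=0$. Assume (b). We must construct $f$ and show that it is square integrable.

\emph{The initial phase.} For $t_0<0$, let $X$ be the space of absolutely continuous $\varphi\in\bC_{t_0}$ with $\|\varphi\|_X^2=\int_{-\infty}^{t_0}\varphi'(t)^2e^{-\alpha t}dt<\infty$. Convolution with $\1_{\R_+}$, or with a function in $L^1(\R_+)$, is bounded on $L^2(e^{-\alpha t}dt)$. By \eqref{eq:h}, it follows that $\|b_1*(\bar x\varphi)\|_X\le Ce^{\alpha t_0}\|\varphi\|_X$. The components of $n(g)$ belong to $X$ for the same reason, since
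\[
|n(g)'(t)|\le C\int_{-\infty}^t\pi\big[|g|\,\big|\,T=s\big]h(s)ds .
\]
If $t_0$ is sufficiently negative, the Neumann series for $\zeta=A^{-1}Bn(g)$ converges in $X$. By \eqref{eq:h} again, $\varphi=(\bar S\zeta)'/h$ belongs to $L^2(h\,dt)$ on $(-\infty,t_0]$. On this half-line, $n_1(g+\varphi(T))=n_1(g)+\bl*(\bar S\zeta)=\zeta$. Hence, by \eqref{eq:Kh},
\begin{equation}\label{eq:phi}
\varphi=K(g+\varphi(T)).
\end{equation}

\emph{Later times.} The value of $Kf$ at $t$ depends only on $f\1_{T<t}$. By Jensen's inequality, the operator $\varphi\mapsto\1_IK(\1_I\varphi)$ on $L^2(I,h\,dt)$, where $I$ is an interval, has norm at most
\[
\Big(\min(R_0,\lambda^*|I|)\sup_I\bar S\Big)^{1/2}+R_0\int_Ih .
\]
By the strict concavity of $G$, $R_0e^{-w_\infty}<1$. We can therefore divide $(t_0,\infty)$ into finitely many intervals on each of which this bound is less than $1$. Solving \eqref{eq:phi} on these intervals successively extends $\varphi$ to an element of $L^2(\R,h\,dt)$. We then define $\varphi(\infty)$ by \eqref{eq:phi}.

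Now $f=g+\varphi(T)$ satisfies $g=f-Kf$, and so $f\in\cH$. By (b) and \eqref{eq:nK}, $n_1(f)$ and $\zeta$ solve the same linear Volterra equation on $\TT$. They agree up to $t_0$, so they agree on $\TT$. The second component of \eqref{eq:nK} then gives $n_2(f)=0$ on $\TT$, that is, $f\in\cH_0$.
\end{proof}

\begin{prop}\label{prop:meas}
If $g\in\cV^\perp$, then $\G(g)-\Delta^N(g)\to0$ in $L^1(\Ps)$.
\end{prop}

\begin{proof}
For $t\in\TT$, the map $e\mapsto\cL e(t)$ is integration against finite measures on $(-\infty,t]$. Let $g_t(q,m)$ be its value at $s\mapsto n_s(q,m)$. Then $|g_t|\le C_t(1+\nu)$. By Fubini's theorem, $\pi[gg_t]=\cL n(g)(t)$ for $g\in\cH$. So, by Lemma \ref{lem:V}, the centered components of the $g_t$, $t\in\TT$, span a dense subspace of $\cV^\perp$.

By Lemmas \ref{lem:CLT} and \ref{lem:obs},
\begin{equation}\label{eq:res}
\sup_{s\le t}\big|\sqrt N\rho^N(s)-\G(g_s)\big|=o_P(1),\qquad \sqrt N\|\rho^N\|_t=O_P(1).
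\end{equation}
The variable $\rho^N(t)$ is $\cY$--measurable, and $\G(g_t)$ is bounded in $L^2$. The claim follows for the components of $g_t$. It extends to their closed span, because $\E[\G(g)^2]=\|g\|^2$.
\end{proof}

\subsection{Asymptotic independence of the component in $\cV$}\label{sec:stein}

\begin{prop}\label{prop:stein}
Let $g\in\cV$ and $g^\circ\in\cH$. For any $\cY$--measurable variables $\Phi^N$ with $|\Phi^N|\le\1_{\cM}$,
\begin{equation}\label{eq:stein}
\E\Big[\Phi^Ne^{i\G(g^\circ)}\big(\G(g)-i\langle g,g^\circ\rangle\big)\Big]\to0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: reductions.}
The left side of \eqref{eq:stein} is continuous in $(g,g^\circ)$, uniformly in $N$. We may thus assume that $g^\circ$, $\partial_qg^\circ$ and $\partial_q^2g^\circ$ are bounded.

For $\ep>0$, let $o=T+D$ if $T+D\le t_*+\ep$, and $o=\infty$ otherwise. We may also assume that $g=f-Kf$, where $f$ is bounded and, for some $\ep>0$ and $l<\infty$,
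\begin{equation}\label{eq:nice}
\pi[f\mid o]=0,\qquad f=0\ \text{ outside }\ E_l=\{|T|\le l,\ \eta\le l\}\cup\{T=\infty\}.
\end{equation}
Indeed $K$ is bounded, and such functions are dense in $\cH_0$, as we now check. If $t_*<\infty$, first set $f$ to zero on $\{t_*<T+D\le t_*+\ep\}$, and recenter it by a constant on $\{T+D>t_*+\ep\}$. This changes $f$ little when $\ep$ is small, and gives $\pi[f\mid o]=0$. Next, with $E=E_l\cap\{|f|\le l\}$, replace $f$ by $\1_E(f-\pi[f\1_E\mid o]/\pi[\1_E\mid o])$. The squared norm of the correction term is the integral of $\pi[f\1_E\mid o]^2/\pi[\1_E\mid o]$. This function tends to $0$ as $l\to\infty$ and is at most $\pi[f^2\mid o]$, which proves the density.

Below, the constants may depend on $f$, $g^\circ$, $\ep$ and $l$.

\emph{Step 2: the law of the configuration.}
Describe individual $j\ge1$ by $z_j=(\tau_j,\omega_j,m_j)$, where $\omega_j=(Q_j-w^N(\infty))^+$. Thus $z_j=\mathsf z^N(Q_j,m_j)$ for the predictable map
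\[
\mathsf z^N(q,m)=\big(T^N(q),\,q-w^N(T^N(q)),\,m\big).
\]
Define $\bar{\mathsf z}$ in the same way from $T$ and $\bar w$. We use the reference measure
\[
\mu=\big(dt\otimes\delta_0+\delta_\infty\otimes e^{-\omega}d\omega\big)\otimes P .
\]
For any finite family $z$ of such triples, define $\F_z,w_z,T_z,y_z$ by the formulas of Section \ref{sec:model}, keeping the initial case and the factor $1/N$. Let $h_z(t)=\F_z(t)e^{-w_z(t)}$ and $h_z(\infty)=e^{-w_z(\infty)}$.

Given $m_0$, the configuration $z=(z_1,\dots,z_N)$ has the density
\[
\mathsf L(z)=\prod_jh_z(\tau_j)
\]
with respect to $\mu^{\otimes N}$. This follows from the change of variables $Q_j=w_z(\tau_j)+\omega_j$, which is triangular once the $\tau_j$ are ordered. Let $z^j$ be $z$ with individual $j$ deleted. For the same reason, $\mathsf L(z^j)$ is a probability density with respect to $\mu^{\otimes(N-1)}$.

The images of $\pi$ under $\mathsf z^N$ and $\bar{\mathsf z}$ are $h_z\mu$ and $h\mu$. We regard $f$ and $o$ as functions of $\bar{\mathsf z}$, and set $a=fh$. The function $a$ is bounded and $\mu$--integrable, and by \eqref{eq:nice}
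\begin{equation}\label{eq:a}
\int a\,\varphi(o)\,d\mu=0\quad\text{for every bounded measurable }\varphi.
\end{equation}

\emph{Step 3: an exact identity.}
Let $q_0=\bar w(-l-1)$ and $s(z)=T_z(q_0)+l+1$. Write $z_j-s$ for $(\tau_j-s,\omega_j,m_j)$. Let $W=[-l,2l]\cup\{\infty\}$, and define $c_0>0$ by $3c_0=\min\{\inf_Wh,\ \bar y(\ep)-\kappa\}$. Set
\[
r(z)=\min\Big\{\inf_{t\in W}h_z(s(z)+t),\ y_z(s(z)+\ep)-\kappa\Big\},\qquad \chi(z)=\min\big\{1,(r(z)/c_0-1)^+\big\},
\]
with $r(z)=0$ if $s(z)=\infty$. Finally let $U(z)=N^{-1/2}\sum_ig^\circ(w_z(\tau_i)+\omega_i,m_i)$, the sum being over the members of $z$. For the full configuration, $U(z)=\G(g^\circ)$.

We claim that for each $j$,
\begin{equation}\label{eq:exact}
\E\Big[\Phi^N\,a\big(z_j-s(z^j)\big)\,\chi(z^j)\,e^{iU(z^j)}\,\frac{\mathsf L(z^j)}{\mathsf L(z)}\Big]=0 .
\end{equation}
Fix $m_0$ and $z^j$ with $\chi(z^j)\mathsf L(z^j)>0$, and let $s=s(z^j)$. If $a(z_j-s)\ne0$, then $\mathsf L(z)>0$. This is because $\F_z\ge\F_{z^j}$ and $h_z(\tau_j)=h_{z^j}(\tau_j)>0$. So the density $\mathsf L(z)$ cancels, and we are left with the integral $\int\Phi^Na(z_j-s)\mu(dz_j)$. Since $y_{z^j}(s+\ep)>\kappa$, we have $\sigma^N\le s+\ep$ whatever the value of $z_j$. The data are then a function of the reports made up to time $s+t_*+\ep$. They depend on $z_j$ only through $o(z_j-s)$. The integral vanishes by \eqref{eq:a} and the translation invariance of $\mu$. This proves \eqref{eq:exact}.

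\emph{Step 4: expansion.}
Suppose that $a(z_j-s)\ne0$, where $s$ is finite and equal to $s(z)$ or to $s(z^j)$. Then $\tau_j\ge s-l$, so individual $j$ has no effect before $w$ reaches $q_0$. Hence $s(z)=s(z^j)$. Moreover $\eta(m_j)\le l$ if $\tau_j<\infty$, so that
\begin{equation}\label{eq:cut}
|r(z)-r(z^j)|+|\chi(z)-\chi(z^j)|\le C/N .
\end{equation}
For large $N$, the integrand in \eqref{eq:exact} therefore vanishes outside the event $\mathcal G=\{r(z)\ge c_0/2\}$.

From now on $s=s(z)$, which is $\mathcal F_{q_0}$--measurable. Define
\begin{align*}
f^N(q,m)&=\frac{a(\mathsf z^N(q,m)-s)}{h_z(T^N(q))\vee(c_0/2)}\,\1_{q>q_0,\ s<\infty},\qquad f_j=f^N(Q_j,m_j),\\
\psi_j(q)&=\1_{f_j\ne0}\Big(\frac{\lambda(T^N(q)-\tau_j,m_j)}{\F^N(T^N(q))\vee(c_0/2)}-\Lambda(T^N(q)-\tau_j,m_j)\Big),\\
v_j&=g^\circ(Q_j,m_j)+\frac1N\sum_{i=1}^N\partial_qg^\circ(Q_i,m_i)\Lambda(\tau_i-\tau_j,m_j).
\end{align*}
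The functions $f^N$ and $\psi_j$ are bounded. They are predictable, because $f^N(q,\cdot)=0$ for $q\le q_0$ and $\psi_j(q)=0$ for $q\le Q_j$. On $\mathcal G$, the truncations at $c_0/2$ have no effect, since the numerators vanish unless $T^N(q)\in s+W$. On that event we thus have $\pi[f^N]=\int a\,d\mu=0$. We also have $\pi[\psi_j]=0$, since both terms of $\psi_j$ integrate to $\int\lambda(t-\tau_j,m_j)e^{-w^N(t)}dt$ when $f_j\neq0$.

On $\mathcal G\cap\{f_j\ne0\}$,
\begin{align*}
h_z(\tau_j)\frac{\mathsf L(z^j)}{\mathsf L(z)}&=\prod_{i\ne j}\Big(1-\frac{\lambda(\tau_i-\tau_j,m_j)}{N\F^N(\tau_i)}\Big)e^{\Lambda(\tau_i-\tau_j,m_j)/N}=\exp\Big(-\frac{\G(\psi_j)}{\sqrt N}+O(N^{-1})\Big),\\
U(z^j)&=U(z)-N^{-1/2}v_j+O(N^{-3/2}).
\end{align*}
The fraction in the product is zero if $\tau_i=\infty$. The error terms have deterministic bounds, and so do $v_j$ and $N^{-1/2}\G(\psi_j)$. With \eqref{eq:cut}, this shows that the integrand in \eqref{eq:exact} equals
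\[
\Phi^N\chi(z)e^{iU(z)}f_j\Big(1-\frac{\G(\psi_j)+iv_j}{\sqrt N}\Big)+O\Big(\frac{1+\G(\psi_j)^2}{N}\Big).
\]
By Lemma \ref{lem:pred}, $\E[\G(\psi_j)^2]\le C$. Summing over $j$ and dividing by $\sqrt N$, we obtain
\begin{equation}\label{eq:sum}
\E\Big[\Phi^N\chi(z)e^{i\G(g^\circ)}\big(\G(f^N-\psi^N)-iv^N\big)\Big]=O(N^{-1/2}),
\end{equation}
where $\psi^N=N^{-1}\sum_jf_j\psi_j$ and $v^N=N^{-1}\sum_jf_jv_j$. Both are bounded, and $\psi^N$ is predictable.

\emph{Step 5: passage to the limit.}
All the limits in this step are in $\Ps$--probability. By Theorem \ref{th:LLN} and \eqref{eq:TN}, we have $s-\sigma^N\to0$ and $\chi(z)\to1$. For $q\ne w_\infty$, we also have $\mathsf z^N(q,m)-s\to\bar{\mathsf z}(q,m)$ and $h_z(T^N(q))\to h(T(q))$.

It follows that $a(\mathsf z^N-s)\to a(\bar{\mathsf z})$ in $L^2(\pi)$. This is clear if $a$ is bounded and continuous in $(t,\omega)$. The general case follows by approximation in $L^2(\mu)$, because the densities $h_z$ and $h$ are uniformly bounded. Thus $\pi[(f^N-f)^2]\to0$. By the first part of Lemma \ref{lem:pred}, applied to $|f^N-f|$, we also get $N^{-1}\sum_j|f_j-f(Q_j,m_j)|\to0$.

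We may therefore replace $f_j$ by $f(Q_j,m_j)$ in $\psi^N(q)$ and in $v^N$. We may also replace $T^N-\sigma^N$ by $T$, using \eqref{eq:TN} and the almost everywhere continuity of $\lambda$ as in the proof of Theorem \ref{th:LLN}. The laws of large numbers for single and double averages of bounded functions give
\[
\psi^N(q)\to Kf(q)\quad(q\ne w_\infty),\qquad v^N\to\langle f,g^\circ\rangle+\pi[\zeta\,\partial_qg^\circ],
\]
where $\zeta(q)=n_1(f)(T(q))$. The function $\zeta$ is Lipschitz, vanishes near $0$, and satisfies $\zeta'-\zeta=Kf$. Integration by parts against $e^{-q}dq$ gives $\pi[\zeta\,\partial_qg^\circ]=-\langle Kf,g^\circ\rangle$. So $v^N\to\langle g,g^\circ\rangle$.

Finally, Lemma \ref{lem:pred} shows that $\G(f^N-\psi^N)-\G(g)$ tends to $0$ and is bounded in $L^2$. Hence \eqref{eq:sum} implies \eqref{eq:stein}.
\end{proof}

\subsection{Completing the proof of Theorem \ref{th:cond}}

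(i) Let $g\in\cV$, and set $\phi_N(\xi)=\E[\Phi^Ne^{i\xi\G(g)}]$. Proposition \ref{prop:stein} with $g^\circ=\xi g$ shows that $\phi_N'(\xi)+\xi\|g\|^2\phi_N(\xi)\to0$, boundedly on compact sets. Hence $\phi_N(\xi)-e^{-\xi^2\|g\|^2/2}\phi_N(0)\to0$. Since the $\Phi^N$ are arbitrary,
\[
\E\big[e^{i\xi\G(g)}\mid\cY\big]\to e^{-\xi^2\|g\|^2/2}\quad\text{in }L^1(\Ps).
\]
Taking $g^\circ=0$ gives $\Delta^N(g)\to0$ in $L^1(\Ps)$. For general $g\in\cH$, apply these two facts to $g-\Pi g$, and Proposition \ref{prop:meas} to $\Pi g$.

(ii) If $t_*<\infty$, redefine $\check w$ on $(t_*,\infty)$ as the solution of $\check w=\bl*G(\check w)+\rho_1(y)(t_*)$, where $\rho_1$ is the first component of $\rho$. Then $\check w$ depends only on the restriction of $y$ to $\TT$. By Lemma \ref{lem:obs} and Gronwall's inequality, $w-\check w=\mathcal Ce+o(\|e\|_\infty)$ in each $\bC_t$. Here $\zeta=\mathcal Ce$ equals $A^{-1}Be$ on $\TT$, and solves $\zeta=\bl*(\bar S\zeta)+e_1-(\cL e)_1(t_*)$ after $t_*$.

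Let $\check w^N$ be constructed from $y^N(\sigma^N+\cdot)$. Since $\bar S^N(t)=1-G(w^N(t))-N^{-1/2}\G(\1_{q\le w^N(t)})$, Lemma \ref{lem:CLT} gives, locally uniformly in $t$,
\[
\sqrt N\big(1-G(\check w^N(t))-\bar S^N(\sigma^N+t)\big)=X^N(t)+o_P(1),
\]
where $X^N(t)=\G(\tilde g_t)$ and $\tilde g_t=\1_{T\le t}+\bar S(t)(\mathcal Cn_\cdot)(t)$. We take
\[
\tilde S^N=1-G(\check w^N)-N^{-1/2}\E[X^N\mid\cY].
\]

By Lemma \ref{lem:noise} and Donsker's theorem, $X^N$ is asymptotically equicontinuous on compact intervals, and its supremum is bounded in $L^2$. Its expected modulus of continuity is thus asymptotically small. By Jensen's inequality, so is that of $X^N-\E[X^N\mid\cY]$. This gives the tightness of the conditional laws and the continuity of the limit. The finite dimensional distributions converge by (i), with $g^S_t$ the projection of $\tilde g_t$ on $\cV$.

If $g=f-Kf$ with $f\in\cH_0$, then $\mathcal Cn(g)=n_1(f)$ by \eqref{eq:nK}. Hence, by \eqref{eq:Kh},
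\[
\langle g^S_t,g\rangle=\pi[g\1_{T\le t}]+\bar S(t)n_1(f)(t)=\pi[f\1_{T\le t}].
\]
This completes the proof. \qed

\section{Completing the proofs of Theorems \ref{th:LAN} and \ref{th:MLE}}\label{sec:stat}

For $u\in\sqrt N(\Theta-\theta_0)$, let $Z^N_c(u)$ be the likelihood ratio of the sample $(Q_j,m_j)_{0\le j\le N}$ at $\theta_0+u/\sqrt N$. Then
\[
Z^N(u):=L^N(\theta_0+u/\sqrt N)=\E[Z^N_c(u)\mid\cY].
\]

Let $p\ge2$. The gradient of $(Z_c^N)^{1/p}$ is $p^{-1}(Z^N_c)^{1/p}$ times the normalized sum of the scores at $\theta=\theta_0+u/\sqrt N$. This sum is bounded in $L^p(\P_\theta)$, by Assumption \ref{AS1}(iii) and the Marcinkiewicz--Zygmund inequality. We integrate along a segment and use the conditional Minkowski inequality to obtain
\begin{equation}\label{eq:holder}
\E\big|Z^N(u)^{1/p}-Z^N(u')^{1/p}\big|^p\le\E\big|Z_c^N(u)^{1/p}-Z_c^N(u')^{1/p}\big|^p\le C_p|u-u'|^p .
\end{equation}
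Fix $p>2d$. By Theorem \ref{th:app}(e), the fields $Z^N$ have continuous versions, which are tight for the uniform norm on each ball.

\begin{proof}[Proof of Theorem \ref{th:LAN}]
The convergence of $\Delta^N(\ell)$ follows from Theorem \ref{th:cond}(i) and Lemma \ref{lem:CLT}. Fix $u$, and let $g=u\cdot\ell$. By Theorem \ref{th:app}(f),
\[
Z^N_c(u)=\exp\big(\G(g)-\tfrac12\|g\|^2+o_P(1)\big),
\]
also under $\P$. These variables have mean one, as does their limit in distribution, so they are uniformly integrable. With Lemma \ref{lem:CLT}, this gives $\E[Z^N_c(u)\mid\cM]\to1$, which is the assertion about $\cM$.

Uniform integrability also allows us to truncate $Z_c^N(u)$, apply Theorem \ref{th:cond}(i), and remove the truncation. We obtain
\[
Z^N(u)=\exp\big(\Delta^N(g)+\tfrac12\|g-\Pi g\|^2-\tfrac12\|g\|^2\big)+o_P(1)=\exp\big(u\cdot\Delta^N(\ell)-\tfrac12u^\top Ju\big)+o_P(1).
\]
By tightness, this holds uniformly on balls. Since $\Delta^N(\ell)$ is tight, we may take logarithms.
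\end{proof}

The next lemma is deterministic. It says that a small residual rules out every parameter which is not close to $\theta_0$.

\begin{lemma}\label{lem:test}
Under Assumption \ref{AS3}, there are $t_1\in\TT$, $\ep>0$ and $C$ with the following property. For all $\theta\in\Theta$ and all admissible nondecreasing $w,y$ with $\sup_\TT|y-\bar y|\le\ep$,
\[
|\theta-\theta_0|\le C\big(\|\rho(y)\|_{t_1}+\|(w,y)-\Psi_\theta(w)\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Otherwise there are $\theta_i\ne\theta_0$ and $(w_i,y_i)$ with $\sup_\TT|y_i-\bar y|\to0$ and
\[
\|\rho(y_i)\|_{i\wedge t_*}+\|(w_i,y_i)-\Psi_{\theta_i}(w_i)\|_\infty=o(|\theta_i-\theta_0|).
\]
We may assume that $\theta_i\to\theta$ and $(\theta_i-\theta_0)/|\theta_i-\theta_0|\to u$. By Lemma \ref{lem:compact} and Assumption \ref{AS3}(i), $\theta=\theta_0$ and $(w_i,y_i)\to(\bar w,\bar y)$ uniformly. By \eqref{eq:grad}, uniformly on $\R$,
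\[
(w_i,y_i)-\Psi(w_i)=|\theta_i-\theta_0|\big(n(u\cdot\ell)+o(1)\big).
\]
Lemma \ref{lem:obs} now gives $\cL n(u\cdot\ell)=0$ on $\TT$. By Lemma \ref{lem:V}, $u\cdot\ell\in\cV$. So $u^\top Ju=0$, which contradicts Assumption \ref{AS3}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:MLE}]
For $M>0$, consider the $\cY$--measurable event
\[
B^N_M=\cM\cap\Big\{\sup_\TT|y^N(\sigma^N+\cdot)-\bar y|\le\ep,\ \ \sqrt N\|\rho^N\|_{t_1}\le M\Big\}.
\]
By Theorem \ref{th:LLN} and \eqref{eq:res}, $\liminf_N\Ps(B_M^N)\to1$ as $M\to\infty$. On $B^N_M$, Lemma \ref{lem:test} gives $|u|\le C(M+\Xi^N_\theta)$ for $\theta=\theta_0+u/\sqrt N$. By Lemma \ref{lem:noise},
\[
\E\big[\1_{B^N_M}Z^N(u)\big]=\P_\theta(B_M^N)\le C_M(1+|u|)^{-2d-2}.
\]

Let $X(u)=\1_{B^N_M}Z^N(u)^{1/p}$, and consider a unit cube at distance $r$ from the origin. Combining the last bound with \eqref{eq:holder}, we get on this cube
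\[
\E|X(u)|^p\le C_M(1+r)^{-d-1},\qquad \E|X(u)-X(u')|^p\le C_M(1+r)^{-d-1}|u-u'|^{p/2}.
\]
By Theorem \ref{th:app}(e), the supremum of $X^p$ over the cube has expectation at most $C_M(1+r)^{-d-1}$. Summing over the cubes,
\begin{equation}\label{eq:tail}
\E\Big[\1_{B^N_M}\Big(\sup_{|u|>R}Z^N(u)+\int_{|u|>R}Z^N(u)du\Big)\Big]\le\frac{C_M}{R}.
\end{equation}

Since $Z^N(0)=1$, \eqref{eq:tail} shows that $\sqrt N(\hat\theta^N-\theta_0)$ is tight under $\Ps$. Part (i) then follows from the uniform expansion in Theorem \ref{th:LAN}, because $J$ is positive definite.

If $\varpi$ is the prior density, the posterior density of $u$ is proportional to $\varpi(\theta_0+u/\sqrt N)Z^N(u)$. By Theorem \ref{th:LAN} and \eqref{eq:tail}, the $L^1(du)$ distance from this function to $\varpi(\theta_0)\exp(u\cdot\Delta^N(\ell)-\frac12u^\top Ju)$ is $o_P(1)$. The integral of the latter is bounded below. After normalization it is the density of $\mathcal N(J^{-1}\Delta^N(\ell),J^{-1})$. Together with (i), this proves (ii).
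\end{proof}

\section{On models with a known delay distribution and the Markovian SIR model}\label{sec:ex}

\subsection{Varying infectivity with a known delay distribution}

In this case the reporting curve of a whole outbreak identifies the mean infectivity function.

\begin{prop}
Suppose that $t_*=\infty$ and that the law of $D$ does not depend on $\theta$. Suppose also that $\theta\mapsto\beta_\theta\bl_\theta\in L^1(\R_+)$ is injective, with an injective differential at $\theta_0$. Then Assumption \ref{AS3} holds.
\end{prop}

\begin{proof}
The Fourier transforms of $k$ and $h$ are boundary values of nonzero bounded analytic functions on a strip; for $h$ this follows from \eqref{eq:h}. They are thus nonzero almost everywhere. So convolution with $k$ or with $h$ is injective on finite measures.

If $k*G_\theta(w)=\bar y$, then $G_\theta(w)=\bar x$, that is, $\beta_\theta w=\bar w$. The equation for $w$ becomes $(\beta_\theta\bl_\theta-\bl)*\bar x=0$. Hence $\beta_\theta\bl_\theta=\bl$ and $\theta=\theta_0$.

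Suppose that $u^\top Ju=0$. Then $u\cdot\ell=f-Kf$ with $f\in\cH_0$, so $n(u\cdot\ell)=\cD\zeta$ with $\zeta=n_1(f)$ of bounded variation. Let $b=u\cdot\nabla_\theta\beta_{\theta_0}$. By \eqref{eq:grad},
\[
n(u\cdot\ell)=\big((u\cdot\nabla_\theta\bl_{\theta_0})*\bar x+b\,\bl*(\bar S\bar w),\ b\,k*(\bar S\bar w)\big).
\]
The second component gives $\zeta=-b\bar w$. The first then reads $(u\cdot\nabla_\theta\bl_{\theta_0}+b\bl)*\bar x=0$, which implies $u=0$.
\end{proof}

\subsection{The Markovian SIR model observed through its removal times}

Let the infection rate be $\beta$, let the infectious period $\eta$ be exponential with rate $\gamma$, and let $D=\eta$. We take $\theta=(\log\beta,\log\gamma)$ in any compact convex set whose interior contains the true value. Suppose that $R_0=\beta/\gamma>1$ at the true value, and that $\kappa<G(w_\infty)$. Assumptions \ref{AS1} and \ref{AS2} hold, with $\delta$ close to $\gamma$.

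The limiting removed fraction is $r(t)=\pi[\1_{T+\eta\le t}]$. The infectious fraction $\iota=\bar x-r$ satisfies $r'=\gamma\iota$ and $\bar w'=\beta\iota$. Hence $\bar w=R_0r$ and, as functions of $r$,
\[
\bar S=e^{-R_0r},\qquad \iota=1-r-e^{-R_0r}.
\]

\begin{theorem}
In this model, the conclusions of Theorems \ref{th:cond}--\ref{th:MLE} hold for every $t_*\in(0,\infty]$. With $r_*=r(t_*)$,
\begin{equation}\label{eq:markov}
u^\top Ju=\min_\xi\int_0^{r_*}\Big\{R_0\bar S\Big(u_1+\frac{\bar S\xi}{\iota}-\frac{\xi'}{R_0}\Big)^2+\Big(u_2+\frac{\bar S\xi}{\iota}\Big)^2\Big\}dr ,
\end{equation}
where the minimum is over the locally absolutely continuous functions $\xi$ on $[0,r_*)$ with $\xi(0)=0$.
\end{theorem}

\begin{proof}
The curve $\bar y$ determines $r=\bar y+\bar y'$ on $\TT$. Any parameter which produces this curve satisfies $r'=\gamma(1-r-e^{-\beta r/\gamma})$ for $0<r<r_*$. This determines $(\beta,\gamma)$, so Assumption \ref{AS3}(i) holds.

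Under $\pi$, consider the orthogonal martingales
\[
M^1_t=\1_{T\le t}-\bar w(t\wedge T),\qquad M^2_t=\1_{T+\eta\le t}-\gamma\int_{-\infty}^t\1_{T<v\le T+\eta}\,dv .
\]
The variables $\int a\,dM^1+\int b\,dM^2$, with $a,b$ deterministic, form a closed subspace of $\cH$. Their squared norm is $\int(R_0\bar Sa^2+b^2)dr$.

Let $(a,b)$ correspond to the projection of $g\in\cH$ on this subspace. Set $X(t)=\pi[g\1_{T\le t}]$ and $Y(t)=\pi[g\1_{T+\eta\le t}]$. Computing $\pi[gM^1_t]$ and $\pi[gM^2_t]$, we find
\[
d(X/\bar S)=a\,d\bar w,\qquad Y'=\gamma(X-Y+b\iota).
\]
Also $n_1(g)'=\beta(X-Y)$ and $n_2(g)+n_2(g)'=Y$. So $n(g)$ depends only on $(a,b)$.

Given $\zeta$, let $\xi=X/\bar S+\zeta$ and $\tilde Y=Y+\gamma e^{-\gamma\cdot}*(\bar S\zeta)$, so that $\tilde Y'=\gamma(\bar S\xi-\tilde Y+b\iota)$. The equation $n(g)=\cD\zeta$ says that $\tilde Y=0$ and $\zeta'=\beta\bar S\xi$. By Lemma \ref{lem:V}, $g\in\cV$ if and only if there is a function $\xi$ of $r$ with $\xi(0)=0$ such that
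\[
b=-\bar S\xi/\iota,\qquad d\xi/dr=R_0(a-b)\qquad\text{on }(0,r_*).
\]
There is no constraint beyond $r_*$. The projection of $u\cdot\ell=u_1(1-q)+u_2(1-\gamma\eta)$ corresponds to $(a,b)=(u_1,u_2)$. Thus \eqref{eq:J} becomes \eqref{eq:markov}.

If the minimum is zero, then $\xi=-u_2\iota/\bar S$ and $\xi'=R_0(u_1-u_2)$. The function $\iota/\bar S=(1-r)e^{R_0r}-1$ is not affine on any interval. Hence $u_2=0$, and then $u_1=0$. This proves Assumption \ref{AS3}(ii).
\end{proof}

\begin{remark}
Let $t_*=\infty$. Finiteness of the integral in \eqref{eq:markov} forces $\xi(r_*)=0$. The difference of the two expressions in parentheses then integrates to $(u_1-u_2)r_*$. By the Cauchy--Schwarz inequality, the asymptotic variance of the MLE of $R_0$ is at most
\[
\frac{1+R_0^2(1-r_*)}{r_*(1-r_*)},
\]
which is the variance of the classical estimator based on the final size \cite[Chapter 10]{AB}.
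\end{remark}

\section{Appendix}

\begin{theorem}\label{th:app}
The following results are classical.
\begin{itemize}
\item[(a)] \cite[Theorem 2.7.5]{VW} The monotone functions from $\R$ to $[0,1]$ can be covered by $e^{C/\ep}$ brackets of size $\ep$ in $L^2$ of any probability measure, where $C$ is universal.
\item[(b)] \cite[Theorems 2.5.6, 2.14.2 and 2.14.5]{VW} Suppose that, for every $\ep>0$, a class with a square integrable envelope $F\ge1$ can be covered by $Ce^{C/\ep}$ brackets of size $\ep$ in $L^2$. Then it is Donsker. For $p\ge2$, the $L^p$ norm of the supremum of the empirical process is bounded in terms of $C$, $p$ and $\|F\|_{L^p}$ only.
\item[(c)] \cite{Deny} Let $0\le\varphi\in L^1(\R_+)$ and $\int_0^\infty e^{-\alpha a}\varphi(a)da=1$. Every continuous nonnegative solution of $x=\varphi*x$ on $\R$ is a multiple of $e^{\alpha t}$.
\item[(d)] \cite{GRS} The characters of the convolution algebra $\mathbb C\delta_0+L^1(\R_+)$ are the evaluations of the Laplace transform at the points of $\{\mathrm{Re}\,z\ge0\}\cup\{\infty\}$. Hence the ideal generated by elements whose transforms have no common zero in this set is the whole algebra.
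\item[(e)] (Kolmogorov; see \cite[Appendix I]{IH}) Let $X$ be a random field on a closed convex subset of a unit cube of $\R^d$, and let $d<d'\le p$. Suppose that $\E|X(u)|^p\le b$ and $\E|X(u)-X(u')|^p\le b|u-u'|^{d'}$. Then $X$ has a H\"older continuous version. Its supremum and its H\"older norm have $p$--th moments at most $Cb$, where $C$ and the H\"older exponent depend only on $d,d',p$. (The case of a convex set reduces to that of the cube by projection.)
\item[(f)] \cite[Lemma 7.6 and Theorem 7.2]{vdV} Consider positive densities which are continuously differentiable in $\theta$ and have a finite continuous Fisher information. Then the score $\ell$ at an interior point $\theta_0$ is centered. The log-likelihood ratio of $N$ i.i.d.\ observations at $\theta_0+u/\sqrt N$ equals $\G(u\cdot\ell)-\frac12\|u\cdot\ell\|^2+o_P(1)$.
\end{itemize}
\end{theorem}

\end{document}
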